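# An exact chart of the fertile islands in the heterotic $\mathbb Z_6$-II orbifold landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine learning has located regions of the $\mathbb Z_6$-II orbifold landscape that are rich in MSSM-like models, but it cannot guarantee that no model lies outside them. We derive an arithmetic decision rule that loses no MSSM-like model. When the two Wilson lines of order two are independent, it also accepts no other model. On the whole landscape its hit rate exceeds $1/30$. We also prove that every MSSM-like model has a local SU(5) fixed point and at least six unbroken hidden roots, and that exactly two have a trivial Wilson line of order three. These statements turn observations from computer searches into theorems.

*Keywords:* Heterotic strings; Orbifolds; String landscape

## 1 Introduction

An orbifold compactification of the $E_8\times E_8$ heterotic string is specified by a few shift vectors, which determine the massless spectrum. Very few choices give the spectrum of the minimal supersymmetric Standard Model (MSSM). The $\mathbb Z_6$-II orbifold has an estimated $10^7$ inequivalent models, of which a few hundred are known to be MSSM-like [2–5].

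The Mini-Landscape searches [3,4] were guided by local grand unification [6]. Mütter, Parr and Vaudrevange [1] instead trained an autoencoder and a decision tree. Their eleven fertile islands cover about 15% of the sampled models and contain two thirds of the MSSM-like ones. Parr and Vaudrevange [2] improved on this with contrast patterns, for example the demand of at least six unbroken hidden roots. They reached hit rates of up to 0.69% and found two unexpected models with $\Delta(54)$ flavor symmetry. Learning methods have since been extended to other geometries [7,8]. All of these filters are statistical and may discard good models.

In this paper we derive the fertile region from the string spectrum. The multiplets $Q,\bar u,\bar e$ use up almost all of the conformal weight available in a twisted sector, so they have very few possible sources. Listing these sources gives a decision rule without false negatives, and proofs of several patterns seen in the scans.

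Two underlying ideas are not new. Splitting a chiral spectrum into fixed-point contributions is familiar from localized anomalies [9]. Ardakanian [10] combined the small remaining weight with evenness of the lattice to bound multiplicities at a single fixed point. Here such arguments are applied to all fixed points together. No computer calculation is used.

## 2 Parameter space and Standard Model frames

Let $\Lambda=E_8\oplus E_8$ and $q(x)=x^2/2$. The twist $\theta$ has twist vector $v=(\frac16,\frac13,-\frac12)$ and twelve fixed points $f=(n,m)\in\mathbb Z_3\times\mathbb Z_2^2$. A *column* consists of the four points with given $n$, and a *row* of the three with given $m$. The local shifts are
$$x_f=6\,(V+nW_3+m_1W_2+m_2W_2')\in\Lambda/6\Lambda .$$
Thus $x_f$ mod 3 depends only on the column, and $x_f$ mod 2 only on the row. The modular invariance conditions [11, eq. (7)] imply
$$q(x_f)\equiv1,\qquad q(x_f-x_{f'})\equiv0\pmod 6. \tag{1}$$
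Conversely, every solution of (1) has a representative obeying those conditions. One multiplies $W_3$ by 4 and $W_2,W_2'$ by 3, and then corrects the latter two by vectors of $3\Lambda$. Counting the solutions of (1) over $\mathbb F_3$ and $\mathbb F_2$ gives the size of the landscape,
$$|\mathcal L|=(3^{15}-3^7)\,3^{14}\,(2^{15}-2^7)(2^{27}+2^{13})>3\cdot10^{26}.$$

A *frame* is a standard embedding $SU(3)\times SU(2)\times U(1)_Y\subset SU(5)\subset E_8$, with SU(5) generated by roots. There are $2|W(E_8)|/(12\cdot120)=967\,680$ frames, all equivalent. A *framed model* is a model together with a frame whose $SU(3)\times SU(2)$ is unbroken. We call it **MSSM-like** if

- **(G)** no other unbroken root carries Standard Model charge, and
- **(C)** its massless spectrum is three families plus matter that is vector-like under the Standard Model.

This is the hypercharge embedding of [3,4]. The scans also demand a vector-like Higgs pair. We do not, so our necessary conditions apply to their models as well.

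## 3 Counting families in the $\mathbb Z_6$-II landscape

We first adapt the parameters to a frame and list the sources of $Q,\bar u,\bar e$. We then determine which patterns of SU(5) breaking allow three families, and finally treat the exotics.

### 3.1 Data preprocessing

The sublattice $A_4\oplus A_4'\subset E_8$ has index 5, which is prime to 6. In a framed model we can therefore write
$$x_f=(-c_f\,y\,;\,z_f),\qquad y=(2,2,2,-3,-3),\qquad z_f=(b_1,\dots,b_5;h).$$
Here $c_f,b_i\in\mathbb Z_6$ with $\sum b_i=0$, and $h\in E_8/6E_8$ is the hidden part. An SU(5) weight of hypercharge $Y$ has product $6Yc_f$ with $x_f$. The fixed points with $c_f=0$ preserve SU(5), and we call them *SU(5) points*. Let $k$ be the order of the subgroup of $\mathbb Z_6$ generated by the $c_f$.

A weight of $A_4'\oplus E_8$ is written $\xi=(\xi_1,\dots,\xi_5;\eta)$ with integers $\xi_i$. Its norm is $\sum\xi_i^2-\frac15(\sum\xi_i)^2+\eta^2$, and $\xi\cdot z=\sum\xi_ib_i+\eta\cdot h$. The congruence $z\equiv\xi$ means $b_i\equiv\xi_i+\sum_l\xi_l$ and $h\equiv\eta$. We need four sets of weights:

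- the five unit vectors $\varepsilon_i$;
- the ten vectors $\kappa=\varepsilon_i+\varepsilon_l$, also written $\{i,l\}$;
- the vectors $\rho$ with $\sum\xi_i=3$ and $\sum\xi_i^2+\eta^2=5$, which up to order are $(1,1,1,0,0;\text{root})$, $(2,1,0,0,0;0)$ and $(1,1,1,1,-1;0)$;
- the vectors $\lambda$ with $\sum\xi_i=1$ and $\sum\xi_i^2+\eta^2=7$, whose residues mod 6 are listed in Table 1.

| type | $b$, up to order | $\eta^2$ | number | local GUT | $U$ | $T_2$ | $T_3$ |
|---|---|---|---|---|---|---|---|
| A | (2,1,1,1,1) | 6 | 33600 | SU(5) | +++++ | | |
| B | (2,2,1,1,0) | 4 | 64800 | SO(10) | ++++ | | |
| C | (1,1,1,3,0) | 2 | 4800 | SO(10) | +++ | + | |
| D | (2,2,2,0,0) | 2 | 2400 | $E_6$ | +++ | + | |
| E | (1,2,3,0,0) | 0 | 60 | $E_6$ | ++ | ++ | + |
| F | (2,2,2,1,5) | 0 | 20 | SU(6) | ++++− | + | 0 |

*Table 1: The local shifts $z\equiv\lambda$. The last three columns give the signs of the other potential sources (section 3.2) at such a point.*

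The charged roots outside SU(5) form the multiplets $(\mathbf{10},\varepsilon_i)$ and $(\bar{\mathbf 5},\kappa)$ and their conjugates. Hence (G) says that none of the functions
$$c,\qquad b_i+jc\ \ (j=0,1,2),\qquad \kappa\cdot z+jc\ \ (j=2,3)$$
vanishes at all twelve points.

### 3.2 The family formula

Let $\sigma(a)=\frac{2}{\sqrt3}\sin\frac{\pi a}{3}$, which takes the values $0,1,1,0,-1,-1$ on $\mathbb Z_6$. Let $\chi$ take the values $0,1,-1$ on $\mathbb Z_3$. Denote the net numbers of $\bar e,Q,\bar u$ by $N_0,N_1,N_2$.

**Proposition.** *The number $N_j$ is the sum of the following contributions.*

- **$U_i$:** *$\sigma(b_i+jc)$, if the argument is the same at all twelve points.*
- **$T_1$:** *$\pm1$ for each SU(5) point with $z\equiv\pm\lambda$ mod 6.*
- **$T_2$:** *$\mp(-1)^{\rho\cdot z+jc}$ for each column with $3\mid c$ and each $\rho$ with $z\equiv\pm\rho$ mod 3, if this sign is constant along the column.*
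- **$T_3$:** *$\chi(\kappa\cdot z+2jc)$ for each row with $c$ even and $z\equiv\kappa$ mod 2, if this value is constant along the row.*

*Each constancy condition can be replaced by averaging over the points concerned.*

The proof is in appendix A. We call these contributions *sources*. The $U$ and $T_2$ sources are called *bulk*, and the $T_1$ and $T_3$ sources *local*.

### 3.3 A chart of the three-family models

**Theorem 1.** *Every MSSM-like model has an SU(5) point.*

*Proof.* The residue of $c$ mod 2 is affine in $m$, and its residue mod 3 is affine in $n$. If $c$ has no zero, one of these residues is a nonzero constant, and there is no $T_1$ source.

Suppose first that $c$ is always odd. There is no $T_3$ source, and $T_2$ drops out of $N_0+2N_1+N_2$. With $\langle\cdot\rangle$ the average over the fixed points,
$$12=\sum_i\big\langle(2+2\cos\tfrac{\pi c}3)\,\sigma(b_i+c)\big\rangle .$$
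The right side is at most 10 unless $c$ is the constant $1$ or $-1$. In that case the untwisted sector contains a chiral $(\mathbf3,\mathbf2)_{-5/6}$ or its conjugate. This representation has conformal weight 1, so no twisted state can pair with it.

Otherwise $c$ mod 3 is a nonzero constant, and $c$ is even at six or more points. There is no $T_2$ source, and $T_3$ drops out of $N_0+N_1+N_2$. Then
$$9=\sum_i\big\langle(1+2\cos\tfrac{\pi c}3)\,\sigma(b_i+c)\big\rangle\le5,$$
a contradiction. ∎

Three regions remain. They have $k=2,3,6$, with six, four and two SU(5) points respectively. The last two turn out to be very restricted.

**Theorem 2.** *Suppose a framed model has an SU(5) point, satisfies (G), and has $N_0=N_1=N_2=3$. If $k=3$ or $6$, then two SU(5) points of one column carry the same local shift, which is of a type in Table 1. In particular, one of $W_2$, $W_2'$, $W_2+W_2'$ lies in $\Lambda$.*

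The proof is in appendix B. So all MSSM-like models with independent $W_2,W_2'$ have $k=2$.

### 3.4 An exact decision rule

For $k=2$, let $F_0$ and $F_3$ be the sets of six points with $c=0$ and $c=3$. Define four integer functions of a single local shift:
$$a(z)=\sum_i\sigma(b_i)-3\!\!\sum_{z\equiv\pm\rho\,(3)}\!\!\sigma(\rho\cdot z),\qquad 
\ell(z)=12\!\!\sum_{z\equiv\pm\lambda\,(6)}\!\!(\pm1)+4\!\!\sum_{z\equiv\kappa\,(2)}\!\!\chi(\kappa\cdot z),$$
$$a'(z)=\sum_\kappa\sigma(\kappa\cdot z)-3\!\!\sum_{z\equiv\pm\lambda\,(3)}\!\!\sigma(\lambda\cdot z),\qquad 
\ell'(z)=12\!\!\sum_{z\equiv\pm\rho\,(6)}\!\!(\pm1)+4\!\!\sum_{z\equiv\varepsilon_i\,(2)}\!\!\chi(b_i).$$
Condition (G) now says that no $b_i$ and no $\kappa\cdot z$ vanishes on all of $F_0$.

**Theorem 3.** *A framed model with $k=2$ and an SU(5) point satisfies (C) if and only if*
$$\sum_{F_0}(a+\ell)=36,\qquad \sum_{F_3}a=0,\qquad\sum_{F_3}a'=0,\qquad\sum_{F_3}\ell'=0. \tag{2}$$

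*Proof.* If $z\equiv\pm\xi$ mod 3, then $\xi\cdot z\equiv\pm2$ mod 3 by (1), so $\mp(-1)^{\xi\cdot z}=-\sigma(\xi\cdot z)$. The Proposition and appendix A therefore give
$$12N_j=\sum_{F_0}(a+\ell)+(-1)^j\sum_{F_3}a,\qquad 6(N_{\bar d}-N_L)=\sum_{F_3}a',\qquad 12N_X=\sum_{F_3}\ell',$$
where $X=(\mathbf3,\mathbf2)_{-1/3}$. This proves necessity.

For sufficiency we list the other representations that can be chiral. Ordinary charges occur only in the components of $\mathbf{10}$ and $\bar{\mathbf 5}$ and their conjugates. Exotic charges occur in $T_1$ and $T_3$ on $F_3$, where $Y$ is shifted by $\frac12$ and the conformal weight is at most $\frac34$. Up to conjugation this allows
$$(\mathbf1,\mathbf1)_{1/2},\quad(\mathbf1,\mathbf2)_0,\quad(\mathbf3,\mathbf1)_{1/6},\quad X,\quad(\mathbf3,\mathbf1)_{-5/6}.$$
The second is self-conjugate, and the last has net number zero by appendix A.

Given (2), the excess over three families thus consists of $\delta$ copies each of $\bar d$ and $L$, $\mu$ copies of $(\mathbf3,\mathbf1)_{1/6}$ and $\nu$ copies of $(\mathbf1,\mathbf1)_{1/2}$. Cancellation of the $SU(3)^3$ anomaly gives $\mu=\delta$. Every U(1) of a modular invariant heterotic orbifold obeys the universal Green–Schwarz relation [12, eqs. (25)–(26)]. At level one it reads
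$$\sum_{\text{triplets}}Y=\sum_{\text{doublets}}Y=\tfrac1{12}\operatorname{Tr}Y .$$
The first equality is $\delta/2=-\delta/2$, so $\delta=\mu=0$. The second then gives $\nu=0$. ∎

**The rule.** Accept a framed model if it has an SU(5) point, satisfies (G), has $N_0=N_1=N_2=3$, and, when $k=2$, satisfies (2).

## 4 Evaluation of the results

### 4.1 Fertility of the accepted region

**Theorem 4.**

1. *The rule accepts every MSSM-like framed model.*
2. *If $k=2$, or if $W_2,W_2'$ are independent modulo $\Lambda$, it accepts nothing else.*
3. *The fraction of $\mathcal L$ that has a wrongly accepted frame is below $1.6\cdot10^{-7}$.*
4. *More than $1/30$ of all accepted framed models are MSSM-like.*

*Proof.* Parts 1 and 2 follow from Theorems 1–3. Appendix C shows that, in a fixed frame, fewer than $4.85\cdot10^{13}$ models with $k\ne2$ are accepted, and more than $1.68\cdot10^{12}$ with $k=2$. This gives part 4. Multiplying the first number by $967\,680/|\mathcal L|$ gives part 3. ∎

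| method | MSSM-like models kept | selectivity |
|---|---|---|
| islands [1] | 2/3, measured | keeps about 15% of the models |
| contrast patterns [2, Table 3] | no guarantee | hit rate up to 0.18%, or 0.69% with one order-two line set to zero |
| this rule | all | hit rate 100% for independent $W_2,W_2'$, and above 3.3% overall |

*Table 2: Comparison of search strategies. The earlier figures are frequencies in samples and include the Higgs requirement. Ours refer to the uniform distribution on framed models.*

### 4.2 Two observations from data mining

The first contrast pattern of [2] was inferred from a sample, with the warning that such patterns might exclude good models. It excludes none.

**Theorem 5.** *Every MSSM-like model has at least six unbroken roots in the hidden $E_8$.*

The same search found two models with $W_3=0$, after the scan [5] had found none. There are no others.

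**Theorem 6.** *Up to automorphisms of $\Lambda$ and relabelling of the rows, there are exactly two MSSM-like models with $W_3\in\Lambda$. Their non-Abelian hidden groups are $SU(3)\times SU(3)$ and $SU(5)$.*

The proofs are in appendices D and E. Both solutions have a fixed point with non-Abelian group $SO(10)\times SU(3)\times SO(12)\times SU(2)$, and both keep a gauged SU(3) flavor symmetry. This agrees with the description in [2] and provides an independent check of our signs.

### 4.3 Location of the Mini-Landscape

The shifts $V^{SO(10),1}$, $V^{SO(10),2}$, $V^{E_6,1}$, $V^{E_6,2}$ of [3] are the types B, C, E, D. Types A and F account for the local SU(5) and SU(6) structures in [4, Table 2]. Theorem 1 does not require the SU(5) point to carry a local $\mathbf{10}$, so it leaves room for the remaining models in that table.

As a second check, take the three-Wilson-line model of [4, eq. (7)]. It has $k=2$ and a point of type E. In the ordering of Table 1, the $b$-components of $3W_3$, $2W_2'$ and $2W_2$ are $\pm(0,0,1,1,1)$, $(0,0,0,1,1)$ and $(0,1,0,1,0)$. One $T_1$ source and four bulk sources give $12+4\cdot6=36$. On $F_3$ the bulk sources cancel in pairs. The terms of $a'$ cancel within the column of type E and between the other two columns, and $\ell'$ has no terms. So (2) holds, in agreement with the published spectrum.

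## 5 Discussion

The results give a search strategy that needs no training and misses nothing.

1. Fix one frame.
2. For $k=2$, choose $V$ with $c=0$ and $a+\ell\ge6$. Then choose $W_3$ so that its row has $\sum(a+\ell)\ge18$. By (2), every solution has such a point in such a row.
3. Choose $W_2$ to solve the first equation of (2) and condition (G). Choose $W_2'$ to solve the other three equations. Every resulting model is MSSM-like.
4. For $k=3,6$, start from the six shifts of Table 1 with a single order-two Wilson line, and impose (G) and $N_j=3$. Only these candidates need a further check of the chiral spectrum.

We have not carried out this enumeration, so the total number of inequivalent MSSM-like models remains open. Nor do we address Higgs couplings or the decoupling of vector-like exotics. The method uses only the scarcity of $\mathbf{10}$-plets in twisted sectors, and it would be natural to try it on the other orbifold geometries.

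## A Net multiplicities

We use the standard spectrum rules [11, section 2.2]. At a fixed point with local shift $V_f=x/6$, the twist acts on a state of the sector $T_l$ by
$$\Phi=\exp2\pi i\big[p\cdot V_f-R\cdot v-\tfrac l2(V_f^2-v^2)\big].$$
Here $p$ is the shifted gauge momentum, and $R$ is the shifted right-moving momentum corrected by oscillator numbers. We take the left-chiral right-movers to be the unit vectors in the untwisted sector, and
$$(\tfrac16,\tfrac13,\tfrac12),\quad(\tfrac13,\tfrac23,0),\quad(\tfrac12,0,\tfrac12),\quad(\tfrac23,\tfrac13,0)$$
in $T_1,\dots,T_4$. The opposite convention amounts to conjugating the frame.

For $l=1,2,3$ put $d=6/l$ and $P=dp\in\Lambda$, so that $P\equiv x$ mod $d$. Massless states without oscillators have $P^2=50,14,6$. An oscillator lowers these values by at least $12,6,4$.

**Untwisted sector.** A root $P$ has net multiplicity $\sigma(P\cdot x_f)$ if the argument is independent of $f$, and zero otherwise.

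**$T_1$.** Every massless state survives.

**$T_2$ and $T_4$.** Write $P-x=3\pi$. Then $q(\pi)\equiv P\cdot x$ mod 2, and $\Phi=-(-1)^{P\cdot x}$. The $T_4$ state with momentum $-p$ has the opposite sign. The two fixed points of $\theta^2$ that are exchanged in the first plane supply both signs and contribute nothing chiral. The net number is therefore the column average of $-(-1)^{P\cdot x}$. The two oscillators of frequency $\frac13$ have opposite parities, because $\frac16+\frac13=\frac12$, so their contributions cancel.

**$T_3$.** Write $P-x=2\pi$. Then $q(\pi)\equiv1-P\cdot x$ mod 3, and $\Phi=e^{2\pi i(P\cdot x-1)/3}$. The three permuted fixed points in the first plane contribute symmetrically in $\pm P$. The net number is the row average of $\chi(P\cdot x)$.

Now split $P=(P_5,\xi)$. The gluing in $E_8$ requires that $\sum\xi_i$ be three times the congruence class of $P_5$ mod 5.

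- For a weight of $\mathbf{10}$, which has class 2 and norm $\frac65$, the congruence $P\equiv x$ requires $d\mid c$. The norm left for $\xi$ is $\frac{34}5,\frac{16}5,\frac65$ in $T_1,T_2,T_3$. This excludes oscillators and gives $\xi=\lambda,\rho,\kappa$. Since $P_5\cdot x\equiv djc$, the Proposition follows.
- For $k=2$, the sectors $T_1$ and $T_3$ contribute equally to $N_{\bar d}$ and $N_L$. In the untwisted sector $\xi=\kappa$, and in $T_2$ without oscillators $\xi=\lambda$. The signs for $\bar d$ and $L$ agree on $F_0$ and are opposite on $F_3$. This gives $a'$.
- The representation $X$ has a weight $\frac12(2,0,0,1,-1)$. It requires $c=3$, and leaves $\xi=\rho$ in $T_1$ and $\xi=\varepsilon_i$ in $T_3$. This gives $\ell'$.
- The representation $(\mathbf3,\mathbf1)_{-5/6}$ occurs only in $T_3$, with $\xi=0$. For $k=2$ this gives $\chi(P\cdot x)=0$.

## B Proof of Theorem 2

### B.1 Notation and elementary facts

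Write $z\equiv u+nw$ mod 3 and $z\equiv s_m$ mod 2, with an SU(5) point in column $n=0$. The letter $t$ denotes a difference of the $s_m$ between rows with even $c$. The symbols $u_i,w_i,t_i$ denote $b$-components, and the *weight* of a vector is the number of its nonzero $b$-components. By (1),
$$u\cdot w\equiv q(w)\equiv0\pmod3,\qquad s\cdot t\equiv q(t)\equiv0\pmod2 .$$
The sign of a source can be read off at an SU(5) point. We use three facts.

**(a)** *Two positive $T_1$ sources in one column have the same local shift.* Indeed $\lambda-\lambda'=3\pi$ with $\pi^2\le\frac49\cdot\frac{34}5<4$, and $q(\pi)$ is even. So $\pi=0$.

**(b)** *Different vectors $\kappa$ occurring as $s_m$ in rows with even $c$ are disjoint.* Otherwise $q(t)=1$. Their difference has weight 4, so at most one $U_i$ contributes.

**(c)** *A column with $T_2$ sources has one of three forms mod 3.*

- Form I is $\pm(1,1,1,0,0;\text{root})$. It has one source and allows at most three positive $U_i$.
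- Form II is $(1,2,0,0,0;0)$. It has two sources, with $\rho\cdot z\equiv b_1,b_2$ mod 2, and allows at most two positive $U_i$. Here $u\cdot w\equiv0$ gives $w_1=w_2$.
- Form III is $\pm(1,1,1,1,2;0)$. It has one source, with $\rho\cdot z$ always even. The source is positive only for $(2,2,2,2,1;0)$, and then at most four $U_i$ are positive.

Label the columns so that $c\equiv n$ mod 3. We also write $U,T_1,T_2,T_3$ for the net numbers of contributing sources. If $T_1\ge2$, the theorem follows from (a). If $T_1=1$, there is one point of a type A–F, and the SU(5) points have distinct shifts. It remains to exclude $T_1\le1$.

### B.2 The case $k=6$

Let rows 1 and 2 have even $c$, and put $t=s_1+s_2$ and $r=s_1+s_3$. The source $U_i$ contributes to $N_j$ if $t_i=0$, $j\equiv-w_i$ mod 3 and $j\equiv r_i$ mod 2. A $T_3$ source contributes to one $N_j$. A $T_2$ source needs $\rho\cdot t=0$, and contributes either to $N_1$ or to both $N_0$ and $N_2$.

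If $T_1\le0$, then (c) gives $\sum N_j\le8$. If $T_1=1$, with the source in row 1, the other sources must add 2 to each $N_j$, so 6 in total.

- **A.** This needs all five $U_i$ and a $T_3$ source. But then $s_2$ has weight 4 and is not a $\kappa$.
- **B.** The total is at most $4+1$.
- **C, D.** This needs $U_1,U_2,U_3$ and a positive $T_3$ source. With $t_1=t_2=t_3=0$, the vector $s_2$ has weight 4 in case C. In case D it can only be the $\kappa$ with indices $\{4,5\}$, which contributes zero.
- **E.** A total of 6 needs $t_1=t_2=0$, so there is only one $T_3$ source. If $r_1=r_2$, all bulk sources feed indices $j$ of one parity, and the other parity falls short. If $r_1\ne r_2$, then $w_1=w_2$ lets at most one $U_i$ contribute, and the total is at most 5.
- **F.** A $T_3$ source in row 2 would limit the total to 4, by (b). The $T_2$ source adds $(1,0,1)$ to $(N_0,N_1,N_2)$, so $U_1,\dots,U_4$ must feed $j=0,1,1,2$ in some order. Since $\sum b_i=0$, the function $b_5+2c$ is then constant, and $U_5$ lowers $N_2$ by one.

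### B.3 The case $k=3$

Now $U_i$ contributes if $t_i=0$ for all $t$, and it feeds $j=-w_i$. Each $T_3$ source feeds one $N_j$, and each $T_2$ source feeds all three. Thus $9=3T_1+3T_2+T_3+U$.

Let $T_1\le0$. If two different $\kappa$ occur, then $T_3+U\le5$, so $T_2=2$. This needs form II with $t_1=t_2=0$, contrary to (b). Otherwise all $T_3$ sources feed the same $N_j$, and the other two need $2(3-T_2)$ positive $U_i$.

- For $T_2\le0$ there are not enough $U_i$.
- For $T_2=2$ we have $w_1=w_2$, so both $U_i$ feed the same $N_j$.
- For $T_2=1$ we need form III, with $b=(2,2,2,2,4)$ or $(2,2,2,5,1)$ throughout the column. Then $T_3=0$ and $U=3$, so the sum is at most 6.

Let $T_1=1$. Then $3T_2+T_3+U=6$, and $T_3\le2$ by (b).

- **A, B.** Here $U\ge4$, so all $t_i$ vanish. Then no $T_3$ source is positive, and the total is at most 5.
- **C, D.** We need $T_2=1$ and $T_3+U=3$. One positive $T_3$ source removes two of $U_1,U_2,U_3$, and a second removes the third. So all three $U_i$ contribute, with distinct $w_i$. Hence $w_4+w_5=0$ and $t_4=t_5$. In case D, $b_4+b_5+3c$ vanishes everywhere. In case C, $s\cdot t=\rho\cdot t=0$ gives $t_4=t_5=0$, so some $b_5+jc$ vanishes everywhere. Both contradict (G).
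- **E.** Here $U=T_2$. If both equal 2, there is only one $T_3$ source and some $N_j$ is at least 5. Otherwise a second positive $T_3$ source is needed. But no $\kappa\subset\{2,4,5\}$ has $\kappa\cdot u\equiv1$.
- **F.** By (b) we must have $T_3=0$ and $U=3$. Moreover $s\cdot t=0$ gives $t_4=t_5$, and $u\cdot w=0$ gives $w_4=0$. Equality of the $N_j$ requires $\sum\sigma(b_i)w_i=0$ over the contributing $i$. This gives $w_4+w_5=0$, whether or not $U_4,U_5$ contribute. So $b_4+b_5+3c$ vanishes everywhere, contrary to (G). ∎

## C Counting the accepted models

We use some standard facts about the $E_8$ lattice [14]. It has $240,2160,6720$ vectors of norm $2,4,6$, and each set is one Weyl orbit. Modulo 2, the classes with $q=1$ are the pairs of opposite roots. Modulo 3, each class with $q=2$ contains one vector of norm 4, and each nonzero class with $q=0$ contains three of norm 6.

The quadratic Gauss sums on $E_8/3E_8$ and $E_8/2E_8$ have absolute values 81 and 16. Prescribing $q$ and one nonzero linear form therefore leaves at most $729+54=783$ vectors mod 3. Prescribing $q$ and $e$ independent linear forms mod 2 leaves between $2^{7-e}-8$ and $2^{7-e}+8$ vectors.

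### C.1 Upper bound for $k=3,6$

For either value of $k$ there are 36 choices of the function $c$ together with the two points of Theorem 2. It remains to choose $\lambda$, $w$ and one order-two line. For types A–D, each choice of the $b$-components has at most $783\cdot72$ hidden completions.

For $k=6$, define $j_i\in\mathbb Z_6$ by requiring $b_i+j_ic$ to be constant. Then $\sum j_i=0$, and the bulk sources must add one to each $N_j$.

- Types A and B need $\{j_i\}=\{0,1,2,4,5\}$, where for B we used (G), which requires $j_5\in\{4,5\}$. This gives 120 and 48 patterns.
- For C and D, the sources $U_1,U_2,U_3$ must feed exactly $j=1$, or exactly $j=0$ and $2$. This gives at most $6(27+18)=270$ patterns.

For $k=3$, at most $10+3$ values of $t$ put a local source into the other two rows. We count these with arbitrary $w$. For the remaining $t$:

- Types A and B need exactly three contributing $U_i$, with distinct $w_i$. This gives $10\cdot18$ and $4\cdot18$ patterns.
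- Types C and D need either none or all three, which gives at most $2\cdot81+2\cdot18=198$ patterns.

For types E and F we allow all $6^4$ patterns, each with at most $2241\cdot136$ hidden completions. The total is at most
$$36\Big[(33600\cdot300+64800\cdot120+7200\cdot468)\,783\cdot72+105600\cdot13\cdot81\cdot783+160\cdot6^4\cdot2241\cdot136\Big]<4.85\cdot10^{13}.$$

### C.2 Lower bound for $k=2$

Take $t=0$ and a point of type B with hidden vector $\eta_0$. Let $w$ have $b$-components $(0,1,0,1,1)$, which is one of 8 equivalent choices. Let its hidden part be any of the 728 nonzero isotropic vectors orthogonal to $\eta_0$ mod 3. The columns are
$$(2,2,1,1,0;\eta_0),\qquad(2,0,1,2,1;\eta_1),\qquad(2,1,1,0,2;\eta_2).$$
The $\eta_n$ have norm 4 and mutual products $1$ or $-2$, so they are distinct mod 2. The only sources on $F_0$ are two $T_1$ sources, $U_1$ and $U_3$. Hence (G) and the first equation of (2) hold.

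Write $s_3=(S;K)$. Equation (1) prescribes $q(K)$ and requires $\eta_0\cdot K=S_3+S_4$. The second equation of (2) says $S_1=S_3$, which leaves 8 values of $S$. It also puts a Higgs pair with $\kappa=\{1,3\}$ into the untwisted sector. The fourth equation holds whenever $K\neq0$.

In the third equation each column has two vectors $\lambda$. They cancel exactly when $S_5$, $S_2$ or $S_4$, respectively, vanishes.

- For two values of $S$ all three columns cancel. Each leaves at least 56 values of $K$.
- For the other six, two columns $n,n'$ must cancel each other, which prescribes $(\eta_n+\eta_{n'})\cdot K$. Each of the four cases with $n=0$ leaves at least 24 values.
- In the two cases with $\{n,n'\}=\{1,2\}$, the condition is $(\eta_1+\eta_2)\cdot K=0$, and the prescribed values of $\eta_0\cdot K$ differ. Together they leave at least 48 values, even if $\eta_1+\eta_2\equiv\eta_0$.

After discarding $K=0$, at least $256-8$ choices of $s_3$ remain. With 6 choices of $c$ and 3 of the column, we obtain at least
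$$6\cdot3\cdot64800\cdot8\cdot728\cdot248>1.68\cdot10^{12}$$
distinct MSSM-like models in the given frame.

## D Proof of Theorem 5

### D.1 Bounds on unbroken roots

Reeder [13] proved that an inner automorphism of order $e$ of a simple Lie algebra with root system $\Delta$ fixes a subalgebra of dimension at least $|\Delta|/e$. This has two consequences.

- An element of order dividing 6 leaves at least six roots of $E_6$ or $D_7$. The same holds for $A_8$, because nine coordinates fall into six classes.
- An involution has trace at least $-\mathrm{rank}$, so two involutions of the torus leave at least $(|\Delta|-6\,\mathrm{rank})/4$ roots. This is at least six for $D_6$, $D_7$, $E_6$ and $A_8$.

An order-three shift of $E_8$ preserves an $E_6$, a $D_7$ or an $A_8$. A vector of norm at most 6 is orthogonal to an $E_6$ or a $D_7$. Let $H_n$ and $K_m$ be the hidden parts of $z$ mod 3 and mod 2. Then six roots survive in each of the following situations.

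- **(H1)** The $K_m$ span at most one dimension.
- **(H2)** The $H_n$ span at most one dimension and the $K_m$ at most two.
- **(H3)** There is a $T_1$ source with hidden vector $\eta$, and the $K_m$ span at most one dimension modulo $\eta$.
- **(H4)** There is such a source, and all $H_n$ are multiples of $\eta$.
- **(H5)** All $H_n$ are multiples of one root $\alpha$.

Only (H5) needs a further argument. The subspace of $E_8/2E_8$ orthogonal to $\alpha$ and the $K_m$ has dimension at least 4. It is not totally singular, since it would then equal its orthogonal complement and contain $\alpha$. A nonzero quadratic form over $\mathbb F_2$ is nonzero on at least a quarter of the space. So the subspace contains three root pairs besides $\pm\alpha$, and these are orthogonal to $\alpha$.

We also need one special configuration.

**(∗)** Suppose one $H_n$ is a root $\alpha$ and the other two have $q=0$. Then the hidden part of $w$ is represented by a vector of norm 4 orthogonal to $\alpha$. We may take it to be $(2,0^7)$, with $\alpha=(0,1,1,0^5)$. The norm-6 representatives of the other two columns are $(\pm2,1,1)$, $(\mp1,-2,1)$ and $(\mp1,1,-2)$, padded with zeros. All are orthogonal to the $D_5$ on the last five coordinates.

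### D.2 The cases

For $k=3,6$, Theorem 2 gives (H3). Let $k=2$, with $t=s_1+s_2$ and $r=s_1+s_3$. Call a bulk source $\xi$ *active* if $\xi\cdot z$ is constant on $F_0$. The first two equations of (2) become
$$U+T_2+2(T_1+T_3)=6,\qquad \sum_{\xi\text{ active}}\operatorname{sign}(\xi)\,(-1)^{\xi\cdot r}=0, \tag{3}$$
where $U$ and $T_2$ count active sources.

**Some $H_n$ vanishes.** A positive local source gives (H2) or (H4). Without one, $U+T_2\ge6$, which by (c) needs two columns with $T_2$ sources. This gives (H5).

From now on no $H_n$ vanishes, so every $T_2$ column has form I.

**Two positive local sources lie in one row.** A $T_1$ and a $T_3$ source would force $\eta=0$, so both are $T_1$ sources. Then $\lambda-\lambda'=2\pi$ with $3\mid q(\pi)$ and $\pi^2\le\frac{34}5$. Either $\pi=0$, or $\pi^2=6$ and $(\lambda+\lambda')^2=\frac{16}5$. In the second case $\eta+\eta'\in2E_8$ must vanish. Both cases give (H4).

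**Two positive local sources lie in different rows.** Two $T_3$ sources give (H1). A $T_1$ and a $T_3$ source give (H3), as do two $T_1$ sources in one column.

Take two $T_1$ sources in different columns, with hidden vectors $\eta,\eta'$. If $\eta'^2\le4$, a root orthogonal to $\eta'$ mod 3 is exactly orthogonal to it. So only an element of order dividing 6 acts on the roots orthogonal to $\eta$, and six survive. The same holds with $\eta,\eta'$ exchanged. If both sources have type A, then $U$ is 3 or 5, so by (3) the third column has a $T_2$ source. This is configuration (∗), and only $K_3$ acts on the $D_5$. At least 15 roots survive.

**There is at most one positive local source.** Then $U+T_2\ge4$. Put $y_i=(-1)^{r_i}$ and $e_2=y_1y_2+y_1y_3+y_2y_3\in\{3,-1\}$.

*No $T_2$ column.* Then $U=4$, which forces $b=(2,2,1,1,0)$ on all of $F_0$. This contradicts (G).

*At least two $T_2$ columns.* Their hidden roots are orthogonal to a common $D_6$ or $E_6$, and so are all representatives of norm at most 6 of the $H_n$. If a positive local source exists, its row acts trivially on this subsystem. Only two involutions remain, so six roots survive.

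Otherwise $U=T_2=3$, and the three columns have the same $b$-components mod 3. Their hidden roots $\alpha_n$ are equal or sum to zero. The second equation of (3) reads $e_2+\sum_n(-1)^{\alpha_n\cdot r}=0$. If the roots sum to zero, both terms lie in $\{3,-1\}$, which is impossible. So the roots are equal and (H5) applies.

*Exactly one $T_2$ column, with root $\alpha$.* Then $U=3$, $T_2=1$, and there is one positive local source. If $b_1=b_2=b_3=2$, then $b_4+b_5=0$ violates (G). So $b_1=b_2=b_3=1$, and the local source is a $T_1$ source of type A or C.

If $w_4=0$, it has type C, and $s\cdot t=\rho\cdot t=0$ gives $b_5=0$ on $F_0$, contrary to (G). So $w_4\neq0$, and we are in configuration (∗). Positivity of the $T_2$ source makes $\alpha\cdot K_1$ and $\alpha\cdot K_2$ even. The equation $e_2+(-1)^{\alpha\cdot r}=0$ makes $\alpha\cdot K_3$ even too. The row with the $T_1$ source acts trivially on $D_5$, leaving two involutions.

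If all $K_m$ have integer coordinates, two of the last five coordinates have the same parities. Four roots of $D_5$ then survive, together with $\pm(0,1,-1,0^5)$. Otherwise one involution breaks $D_5$ to $A_4$, and the other leaves at least eight roots. ∎

## E Proof of Theorem 6

By Theorem 1 we have $k=2$. The three columns coincide. Counting $T_1$ and $T_2$ per column, the first equation of (3) becomes
$$U+3T_2+6T_1+2T_3=6. \tag{4}$$
Let $v_i\in\mathbb F_2^2$ list the parities of $b_i$ in rows 1 and 2, so that $\sum v_i=0$. Condition (G) says that $v_i\ne0$ if $u_i=0$, and that $v_i\ne v_l$ if $u_i+u_l=0$. This excludes $u$ of weight 0 or 2.

**Weight 4.** Let $u_5=0$. Since $T_2=0$, the number $U$ is even, so $t_5=0$ and $b_5=3$ in both rows. Hence $T_1=0$ and $U\le2$, so $T_3=2$. Both vectors $\kappa$ contain the index 5, so they coincide by (b). Then three of $v_1,\dots,v_4$ vanish, contrary to (G).

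**Weight 5.** Now $U$ is odd, so the column has form III. A $T_1$ source would have type $\pm$F and violate (G), because $s\cdot t=0$. The second equation of (3) needs at least three active $U_i$, so $t$ has weight 0 or 2.

If $t$ has weight 0, then (G) forces $b=\pm(1,1,1,1,2)$, and (4) fails. If it has weight 2, then $|T_3|\le1$. So $u=(2,2,2,2,1)$, and $(U,T_3)$ is $(1,1)$ or $(3,0)$.

In the first case one row has $b=(5,5,2,2,4)$. Then (G) and $s\cdot t=0$ give $(t_i)=(0,0,1,1,0)$, so $U=-3$, a contradiction.

In the second case (G) forces the active entries to be $b_1=b_2=2$ and $b_5=1$. By (3) these become $5,5,4$ on $F_3$. The average of $a'$ over $F_3$ then receives $-2$ from $\kappa=\{1,2\},\{3,4\}$ and $+6$ from two vectors $\lambda$ of type F. So (2) fails.

**Weight 3.** Let $u_4=u_5=0$. Then $v_4,v_5$ are distinct and nonzero, so $t\ne0$ and type $\pm$D cannot occur. Type $\pm$C would give $t_5=1$ and $\rho\cdot t=t_4$, which makes $U+T_2$ odd. So $T_1=0$.

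If $T_2=0$, then (4) needs $U=T_3=2$, contrary to (b). Hence $T_2\neq0$, and by (3) all three $U_i$ are active. It follows that $(t_i)=(0,0,0,1,1)$ and, in row 1, $\{b_4,b_5\}=\{3,0\}$. A $T_3$ source would violate $s\cdot t=0$. Therefore $U=3$, $T_2=1$ and $b=(1,1,1,3,0)$.

Let the root $\alpha$ be the hidden part of $u$. By (1), the hidden parts of $s_1$ and $t$ are roots $\beta,\beta'$ with $\beta\cdot\beta'$ odd. Both are orthogonal to $\alpha$, because the $T_2$ source is positive in both rows.

The second equation of (3) says that $r_1=r_2=r_3$ and that $\alpha\cdot r$ is odd. Exchanging rows 3 and 4 if necessary, we have $(r_i)=0$ or $(1,1,1,1,0)$. By (1), the hidden part of $r$ is a root $\gamma$ with $\beta\cdot\gamma=0$ and $\beta'\cdot\gamma\equiv r_4$ mod 2. So, up to signs, $(\alpha,\gamma,\beta',\beta)$ is an ordered simple system of type $A_2+A_2$ or $A_4$. Each is unique up to the Weyl group, which leaves at most two models.

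Both models satisfy (G) and (3). The average of $a'$ over $F_3$ receives $+3$ from the $\kappa\subset\{1,2,3\}$ and $-3$ from $\lambda=(1,1,1,-1,-1;-\alpha)$, so it vanishes. The function $\ell'$ has no terms, since $\alpha\cdot K_3$ and $\alpha\cdot K_4$ are odd. By Theorem 3, both models are MSSM-like. Their hidden roots are those orthogonal to $\alpha,\beta,\beta',\gamma$, and these form $A_2+A_2$ and $A_4$ respectively. ∎
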